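\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Iorb}{I_{\mathrm{ORB}}}
\newcommand{\Vorb}{V_{\mathrm{ORB}}}
\newcommand{\dK}{d_{\mathrm K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A Short Proof of the Third-Order Achievable Rate Expansion for ORBGRAND}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ordered reliability bits guessing random additive noise decoding (ORBGRAND) uses the channel reliabilities only through their ranks, so its decoding metric is not a sum of independent terms. Li and Zhang recently obtained a third-order achievable rate expansion for this decoder over binary-input memoryless channels. Their proof rests on a Berry-Esseen theorem for $U$-statistics and on a uniform strong large-deviation expansion, which in turn requires saddlepoint expansions and a lattice local limit theorem. This paper proves the same rate expansion, under the same assumption and with the same $O(1/n)$ remainder, from the classical Berry-Esseen inequality for independent summands alone. For the transmitted codeword, we condition on the reliabilities. This turns the metric and its linear approximation into two sums of independent terms with nearly the same mean and standard deviation. For a competing codeword, a single exponential tilt gives a tail bound valid at every threshold and every blocklength. The two estimates combine in a few lines, and all constants are explicit.
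\end{abstract}

\section{Introduction}

Guessing random additive noise decoding (GRAND) \cite{duffy2019} applies candidate error patterns to the hard decisions, one after another, until a codeword appears. Its ordered reliability bits variant (ORBGRAND) \cite{duffy2022} sorts the received symbols by reliability and tries the patterns in increasing order of the sum of the flipped ranks. Up to this sorting the schedule is fixed in advance, which suits hardware implementation.

The first-order achievable rate $\Iorb$ of ORBGRAND was found for the Gaussian channel in \cite{liu2023} and for general binary-input channels in \cite{li2024}; see also \cite{li2025}. At finite blocklength, the quantity of interest is $R^\star_{\mathrm{ORB}}(n,\epsilon)$, the largest rate of a length-$n$ code whose average error probability under ORBGRAND is at most $\epsilon$. Li and Zhang \cite[Theorem~5]{lizhang} identified a dispersion $\Vorb$ and proved that, for each fixed $\epsilon\in(0,1)$,
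\begin{equation}\label{eq:main}
R^\star_{\mathrm{ORB}}(n,\epsilon)\ge \Iorb-\sqrt{\frac{\Vorb}{n}}\,Q^{-1}(\epsilon)+\frac{\ln n}{2n}+O\!\left(\frac1n\right),
\end{equation}
where $Q$ is the standard Gaussian tail function. Subsequent work has given exact error probability formulas under a query limit \cite{wan2026}, and has extended \eqref{eq:main} to decoding with abandonment, together with a converse for the random-coding ensemble \cite{lizhang2}. For ORBGRAND, the latter work takes its two main probabilistic estimates from \cite{lizhang}.

Those two estimates concern the two metrics in the random-coding union (RCU) bound \cite{ppv,martinez2011}. The metric of the transmitted codeword is handled by the Berry-Esseen theorem for $U$-statistics of Callaert and Janssen \cite{callaert1978}. For the metric of a competing codeword, \cite{lizhang} determines the exact tail asymptotics, uniformly over an interval of thresholds. This takes a saddlepoint for each threshold and blocklength, Euler-Maclaurin expansions, and a local limit theorem proved by Fourier inversion. A further argument carries the Gaussian approximation of the first metric through the logarithm of the distribution function of the second.

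For additive metrics, a lighter route to the logarithmic term is known. Polyanskiy \cite[Sec.~3.4.5]{polyanskiy} bounds the pairwise error probability by a change of measure, and gains a factor $n^{-1/2}$ from the Berry-Esseen inequality through \cite[Lemma~47]{ppv}. Versions of this argument appear for mismatched decoding in \cite{scarlett2014}, for the Gaussian channel in \cite{tan2015}, and recently in \cite{elkayam2026}.

In this paper, we prove \eqref{eq:main} with no limit theorem other than the Berry-Esseen inequality for bounded independent summands. The starting point is that the ranks are constants once the reliabilities are given, so that both metrics are conditionally additive. For a competing codeword, Polyanskiy's argument then applies with one tilt, the same for all thresholds and blocklengths. The exponent of the resulting bound is affine in the threshold, so no nonlinear transformation has to be analyzed afterwards. For the transmitted codeword, we apply the Berry-Esseen inequality conditionally, both to the metric and to its Hoeffding projection \cite{hoeffding1948}, and compare the two Gaussian laws. A mean-square estimate then suffices to place the two distributions within $O(n^{-1/2})$ of each other. The transmitted metric is a Wilcoxon signed-rank statistic, and conditioning on the magnitudes is a classical device for such statistics \cite{albers1976}. A short conditioning proof of a Berry-Esseen bound under the hypothesis of symmetry, which does not hold here, is given in \cite{seoh1990}.

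Section~\ref{sec:model} fixes the model and the constants in \eqref{eq:main}. Section~\ref{sec:transmitted} recalls the RCU bound and treats the transmitted codeword, and Section~\ref{sec:competing} treats a competing codeword. Section~\ref{sec:rate} deduces a nonasymptotic form of \eqref{eq:main}, and Section~\ref{sec:conclusion} offers closing comments. Four elementary lemmas are proved in the appendices.

\section{System Model}\label{sec:model}

The setting is that of \cite{lizhang}. Underlines mark vectors, and sans-serif letters, along with $\Lambda$, stand for random variables. We drop the index of an independent and identically distributed (i.i.d.) sequence to denote a generic term. The Kolmogorov distance is written
\[
\dK(\mathsf W,\mathsf W')\triangleq\sup_{x\in\mathbb R}\bigl|\Pr[\mathsf W\le x]-\Pr[\mathsf W'\le x]\bigr|,
\]
and $\mathcal N(m,\tau^2)$ denotes a Gaussian variable with mean $m$ and standard deviation $\tau>0$.

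\subsection{Channel Model}

The channel is memoryless, with inputs $\pm1$ and corresponding output densities $q^{\pm}$. It need not be symmetric. A random codebook consists of $M$ words of length $n$ whose symbols are i.i.d.\ and equiprobable. A uniformly chosen word $\underline{\mathsf X}$ is sent, and $\underline{\mathsf Y}$ is received. The log-likelihood ratio, the reliability and the hard-decision error in position $i$ are
\[
\mathsf L_i\triangleq\ln\frac{q^+(\mathsf Y_i)}{q^-(\mathsf Y_i)},\qquad
\Lambda_i\triangleq|\mathsf L_i|,\qquad
\mathsf E_i\triangleq\mathbf 1\bigl(\sgn(\mathsf L_i)\,\mathsf X_i<0\bigr),
\]
with $\sgn(0)=1$. The only hypothesis, here as in \cite{lizhang}, is the following.

\begin{assumption}\label{as}
The reliability $\Lambda$ has a continuous distribution on $[0,\infty)$.
\end{assumption}

Write $\Psi(t)\triangleq\Pr[\Lambda\le t]$ and $p(\lambda)\triangleq1/(1+e^{\lambda})$. Bayes' rule gives $\Pr[\mathsf E=1\mid\mathsf Y]=p(\Lambda)$, and the pairs $(\Lambda_i,\mathsf E_i)$ are i.i.d. Hence
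\begin{equation}\label{eq:cond}
\text{given }\underline\Lambda,\text{ the }\mathsf E_i\text{ are independent, with }\Pr[\mathsf E_i=1\mid\underline\Lambda]=p(\Lambda_i).
\end{equation}

\subsection{ORBGRAND}

By Assumption~\ref{as}, the ranks $\mathsf R_i\triangleq\sum_{j=1}^n\mathbf 1(\Lambda_j\le\Lambda_i)$ almost surely form a permutation of $1,\ldots,n$. ORBGRAND without a query limit returns a codeword $\underline x$ that minimizes
\[
\mathsf D(\underline x,\underline{\mathsf Y})\triangleq\frac1{n^2}\sum_{i=1}^n\mathsf R_i\,\mathbf 1\bigl(\sgn(\mathsf L_i)\,x_i<0\bigr).
\]
Our bounds count ties as errors, so they hold for every tie-breaking rule. We write $M^\star_{\mathrm{ORB}}(n,\epsilon)$ for the largest size of a length-$n$ code with average error probability at most $\epsilon$ under this decoder, so that $R^\star_{\mathrm{ORB}}(n,\epsilon)=\frac1n\ln M^\star_{\mathrm{ORB}}(n,\epsilon)$.

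\subsection{Rate and Dispersion}

With $a(t)\triangleq\Pr[\mathsf E=1,\Lambda\ge t]$, put
\begin{align*}
\mu&\triangleq\mathbb E[\mathsf E\Psi(\Lambda)], &
\sigma^2&\triangleq\Var\bigl(\mathsf E\Psi(\Lambda)+a(\Lambda)\bigr),\\
K(\theta)&\triangleq\int_0^1\ln\frac{1+e^{\theta t}}2\,\mathrm dt, &
v&\triangleq\mathbb E\bigl[\Psi(\Lambda)^2p(\Lambda)(1-p(\Lambda))\bigr].
\end{align*}
The next lemma collects observations from \cite{lizhang}, which we reprove for completeness.

\begin{lemma}\label{lem:const}
We have $\sigma^2\ge v>0$. The function $\theta\mapsto\theta\mu-K(\theta)$ has a unique maximizer $\theta_\mu$ on $\mathbb R$, which satisfies $K'(\theta_\mu)=\mu$ and $\theta_\mu<0$.
\end{lemma}
\begin{IEEEproof}
Given in Appendix~\ref{app:const}.
\end{IEEEproof}

Throughout, $s\triangleq-\theta_\mu>0$. The constants in \eqref{eq:main} are
\begin{equation}\label{eq:IV}
\Iorb\triangleq\ln2-\inf_{\theta<0}\left\{\int_0^1\ln(1+e^{\theta t})\,\mathrm dt-\theta\mu\right\}=-s\mu-K(-s),
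\qquad
\Vorb\triangleq s^2\sigma^2 .
\end{equation}
The first expression for $\Iorb$ is the rate of \cite{li2024,li2025}, where $\mu$ is written out as an integral over the channel output. The second, equal to it by Lemma~\ref{lem:const}, is the quantity called $I(\mu)$ in \cite{lizhang}.

\section{Random-Coding Union Bound and Conditional Analysis of the Transmitted-Codeword Metric}\label{sec:transmitted}

This section reduces the error probability to two random variables and shows that the first of them is nearly Gaussian.

\subsection{Random-Coding Union Bound}

Let $\mathsf B_1,\ldots,\mathsf B_n$ be i.i.d.\ and uniform on $\{0,1\}$, and set
\[
\mathsf T_n\triangleq n\mathsf D(\underline{\mathsf X},\underline{\mathsf Y})=\sum_{i=1}^n\frac{\mathsf R_i}n\mathsf E_i,
\qquad
\hat{\mathsf T}_n\triangleq\sum_{i=1}^n\frac in\mathsf B_i,
\qquad
F_n(x)\triangleq\Pr[\hat{\mathsf T}_n\le x].
\]
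We use the RCU bound in the form given in \cite[Sec.~III-A]{lizhang}.

\begin{theorem}[RCU bound for ORBGRAND]\label{thm:rcu}
For all $n,M\ge1$, some code of length $n$ and size $M$ has average error probability under ORBGRAND at most
$\mathbb E\bigl[\min\{1,(M-1)F_n(\mathsf T_n)\}\bigr]$.
\end{theorem}
\begin{IEEEproof}
Condition on the message and on $(\underline{\mathsf X},\underline{\mathsf Y})$. Any other codeword $\underline{\hat{\mathsf X}}$ differs from the hard decisions independently in each position, with probability $1/2$. Since the ranks form a permutation, $n\mathsf D(\underline{\hat{\mathsf X}},\underline{\mathsf Y})$ is distributed as $\hat{\mathsf T}_n$. So this codeword ties with or beats the transmitted one with probability $F_n(\mathsf T_n)$. Take the union bound over the $M-1$ competitors, cap it at $1$, and average. Some codebook does at least as well as the average.
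\end{IEEEproof}

\subsection{Two Consequences of the Berry-Esseen Inequality}

Let $\mathsf W=\sum_i\mathsf A_i$ be a finite sum of independent variables with finite third moments, and let $\tau>0$ be its standard deviation. The classical Berry-Esseen inequality states that
\[
\dK\bigl(\mathsf W,\mathcal N(\mathbb E\mathsf W,\tau^2)\bigr)\le\tau^{-3}\sum_i\mathbb E|\mathsf A_i-\mathbb E\mathsf A_i|^3 .
\]
(It even holds with a factor $0.56$ on the right \cite{shevtsova2010}.) Call $\mathsf W$ a \emph{unit-range sum} if each of its independent terms takes values in an interval of length $1$. In that case $\mathbb E|\mathsf A_i-\mathbb E\mathsf A_i|^3\le\Var(\mathsf A_i)$, and so
\begin{equation}\label{eq:BE}
\dK\bigl(\mathsf W,\mathcal N(\mathbb E\mathsf W,\tau^2)\bigr)\le\frac1\tau .
\end{equation}

The first consequence is that unit-range sums that are close in mean square are close in distribution.

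\begin{lemma}\label{lem:compare}
Let $\mathsf W$ and $\mathsf W'$ be unit-range sums on one probability space. If $\mathsf W$ has standard deviation $\tau>0$ and $\rho\triangleq\sqrt{\mathbb E[(\mathsf W-\mathsf W')^2]}$, then
\[
\dK(\mathsf W,\mathsf W')\le\frac{3+2\rho}{\tau}.
\]
\end{lemma}
\begin{IEEEproof}
Given in Appendix~\ref{app:compare}.
\end{IEEEproof}

The second is a form of \cite[Lemma~47]{ppv}. We state it for any nearly Gaussian variable, because it will be applied to both metrics.

\begin{lemma}\label{lem:window}
If $\dK(\mathsf W,\mathcal N(m,\tau^2))\le\delta$, then for every $x\in\mathbb R$,
\[
\mathbb E\bigl[e^{s(\mathsf W-x)}\mathbf 1(\mathsf W\le x)\bigr]\le2\delta+\frac1{s\tau}.
\]
\end{lemma}
\begin{IEEEproof}
Given in Appendix~\ref{app:window}.
\end{IEEEproof}

\subsection{Gaussian Approximation by Conditioning}

The linear approximation to $\mathsf T_n$, identified in \cite{lizhang} through the Hoeffding projection, is the i.i.d.\ sum
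\[
\mathsf S_n\triangleq\sum_{i=1}^n\bigl(\mathsf E_i\Psi(\Lambda_i)+a(\Lambda_i)-\mu\bigr),
\]
whose variance is $n\sigma^2$. The usual orthogonality computation \cite{hoeffding1948} bounds the approximation error.

\begin{lemma}\label{lem:L2}
For every $n\ge1$, we have $\mathbb E[\mathsf S_n]=n\mu$ and $\mathbb E[(\mathsf T_n-\mathsf S_n)^2]\le12$.
\end{lemma}
\begin{IEEEproof}
Given in Appendix~\ref{app:L2}.
\end{IEEEproof}

Applying Chebyshev's inequality to $\mathsf T_n-\mathsf S_n$ would give a Gaussian approximation with error $O(n^{-1/3})$, too coarse for \eqref{eq:main}. Lemma~\ref{lem:compare} gives the right order, and it becomes applicable once we condition on the reliabilities.

\begin{theorem}[Gaussian approximation for the transmitted-codeword metric]\label{thm:transmitted}
For every $n\ge1$,
\[
\dK\bigl(\mathsf T_n,\mathcal N(n\mu,n\sigma^2)\bigr)\le\frac{22}{\sqrt{nv}}.
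\]
\end{theorem}
\begin{IEEEproof}
We may assume $nv\ge1$. Since $0\le a\le1-\Psi$, the variable $\mathsf E\Psi(\Lambda)+a(\Lambda)$ lies in $[0,1]$. Thus $\mathsf S_n$ is a unit-range sum, and \eqref{eq:BE} with $\sigma^2\ge v$ gives
\begin{equation}\label{eq:S}
\dK\bigl(\mathsf S_n,\mathcal N(n\mu,n\sigma^2)\bigr)\le\frac1{\sqrt{nv}}.
\end{equation}

By \eqref{eq:cond}, both $\mathsf S_n$ and $\mathsf T_n$ are unit-range sums under the conditional law given $\underline\Lambda$. The parameters of Lemma~\ref{lem:compare}, with $\mathsf W=\mathsf S_n$ and $\mathsf W'=\mathsf T_n$, are now functions of $\underline\Lambda$:
\[
\tau^2=\sum_{i=1}^n\Psi(\Lambda_i)^2p(\Lambda_i)\bigl(1-p(\Lambda_i)\bigr),
\qquad
\rho^2=\mathbb E\bigl[(\mathsf T_n-\mathsf S_n)^2\mid\underline\Lambda\bigr].
\]
Lemma~\ref{lem:L2} and Jensen's inequality give $\mathbb E[\rho]\le\sqrt{12}<7/2$. The terms of $\tau^2$ are i.i.d., lie in $[0,1/4]$ and have mean $v$, so each has variance at most $v/4$. By Chebyshev's inequality,
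\[
\Pr\Bigl[\tau^2<\frac{nv}4\Bigr]\le\frac{nv/4}{(3nv/4)^2}\le\frac1{\sqrt{nv}}.
\]
On this event we bound the distance between the two conditional laws by $1$, and off it we use Lemma~\ref{lem:compare}. Averaging over $\underline\Lambda$ yields
\[
\dK(\mathsf T_n,\mathsf S_n)\le\frac1{\sqrt{nv}}+\frac{3+2\,\mathbb E[\rho]}{\sqrt{nv}/2}\le\frac{21}{\sqrt{nv}}.
\]
Adding \eqref{eq:S} proves the theorem.
\end{IEEEproof}

\section{Single-Tilt Analysis of the Competing-Codeword Metric}\label{sec:competing}

Theorem~\ref{thm:rcu} calls only for an upper bound on $F_n$, and a constant factor in that bound costs only $O(1)$ in $\ln M$. We therefore do not center the tilted distribution at the threshold. We tilt by $\theta_\mu=-s$ in all cases, and use the fact that Lemma~\ref{lem:window} holds wherever the threshold lies.

\begin{theorem}[Tail bound for the competing-codeword metric]\label{thm:competing}
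Let $C_1\triangleq(2+1/s)\sqrt{12e^{s}}$. For every $n\ge1$ and every $x\in\mathbb R$,
\[
F_n(x)\le\frac{C_1}{\sqrt n}\,e^{-n\Iorb+s(x-n\mu)} .
\]
\end{theorem}
\begin{IEEEproof}
The function $t\mapsto\ln\frac{1+e^{-st}}2$ is decreasing, so its right-endpoint Riemann sum is at most its integral. Together with \eqref{eq:IV}, this gives
\begin{equation}\label{eq:mgf}
Z_n\triangleq\mathbb E\bigl[e^{-s\hat{\mathsf T}_n}\bigr]=\prod_{i=1}^n\frac{1+e^{-si/n}}2\le e^{nK(-s)}=e^{-n\Iorb-sn\mu}.
\end{equation}
Let $\widetilde{\mathbb E}$ denote expectation under the probability measure with density $e^{-s\hat{\mathsf T}_n}/Z_n$. The density factorizes, so under this measure the $\mathsf B_i$ are again independent, with variances
\[
\frac{e^{-si/n}}{(1+e^{-si/n})^2}\ge\frac{e^{-s}}4 .
\]
Since $\sum_{i=1}^n(i/n)^2\ge n/3$, the variable $\hat{\mathsf T}_n$ is then a unit-range sum with variance $\tau^2\ge ne^{-s}/12$. By \eqref{eq:BE}, Lemma~\ref{lem:window} applies with $\delta=1/\tau$, and
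\[
F_n(x)=Z_ne^{sx}\,\widetilde{\mathbb E}\bigl[e^{s(\hat{\mathsf T}_n-x)}\mathbf 1(\hat{\mathsf T}_n\le x)\bigr]
\le Z_ne^{sx}\,\frac{2+1/s}{\tau}
\le Z_ne^{sx}\,\frac{C_1}{\sqrt n}.
\]
It remains to insert \eqref{eq:mgf}.
\end{IEEEproof}

\section{Third-Order Achievable Rate Expansion for ORBGRAND}\label{sec:rate}

We now substitute the two estimates into the RCU bound. Set $C_2\triangleq66/\sqrt v+1/\sqrt{\Vorb}$. Like $C_1$, this constant depends only on the channel.

\begin{theorem}[Third-order achievability]\label{thm:main}
Let Assumption~\ref{as} hold and let $\epsilon\in(0,1)$. For every $n>(C_2/\epsilon)^2$,
\begin{equation}\label{eq:explicit}
\ln M^\star_{\mathrm{ORB}}(n,\epsilon)\ge n\Iorb-\sqrt{n\Vorb}\;Q^{-1}\!\left(\epsilon-\frac{C_2}{\sqrt n}\right)+\frac12\ln n-\ln C_1 .
\end{equation}
In particular, the expansion \eqref{eq:main} holds.
\end{theorem}
\begin{IEEEproof}
Put
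\[
z\triangleq Q^{-1}\!\left(\epsilon-\frac{C_2}{\sqrt n}\right),\qquad
b\triangleq n\mu+\sigma\sqrt n\,z,\qquad
M\triangleq\left\lceil\frac{\sqrt n}{C_1}\,e^{n\Iorb-s\sigma\sqrt n\,z}\right\rceil .
\]
By Theorem~\ref{thm:competing}, $(M-1)F_n(x)\le e^{s(x-b)}$ for all $x$. Theorem~\ref{thm:rcu} therefore provides a code of size $M$ whose error probability is at most
\begin{align*}
\mathbb E\bigl[\min\{1,e^{s(\mathsf T_n-b)}\}\bigr]
&=\Pr[\mathsf T_n>b]+\mathbb E\bigl[e^{s(\mathsf T_n-b)}\mathbf 1(\mathsf T_n\le b)\bigr]\\
&\le\left(Q(z)+\frac{22}{\sqrt{nv}}\right)+\left(\frac{44}{\sqrt{nv}}+\frac1{s\sigma\sqrt n}\right)\\
&=Q(z)+\frac{C_2}{\sqrt n}=\epsilon .
\end{align*}
Here the first term is bounded by Theorem~\ref{thm:transmitted}, the second by that theorem and Lemma~\ref{lem:window}, and $s\sigma=\sqrt{\Vorb}$. Hence $M^\star_{\mathrm{ORB}}(n,\epsilon)\ge M$, which gives \eqref{eq:explicit}. Since $Q^{-1}$ is differentiable at $\epsilon$, we have $z=Q^{-1}(\epsilon)+O(n^{-1/2})$, and division by $n$ turns \eqref{eq:explicit} into \eqref{eq:main}.
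\end{IEEEproof}

The second-order expansion \cite[Theorem~4]{lizhang} follows on dropping the logarithmic term.

\begin{remark}[Relation to the original proof]
The constants $\Iorb$ and $\Vorb$, the reduction in Theorem~\ref{thm:rcu} and the choice of $\mathsf S_n$ are as in \cite{lizhang}. Theorem~\ref{thm:transmitted} is \cite[Theorem~2]{lizhang} with an explicit constant, obtained without the theorem of Callaert and Janssen. Theorem~\ref{thm:competing} takes the place of \cite[Lemmas~2--4 and Theorem~3]{lizhang}, and the last display above takes the place of \cite[Lemmas~5 and~6 and Proposition~1]{lizhang}.

Those intermediate results also determine the exact prefactor of $F_n$ and bound the RCU expression from below. We do not reprove these statements. Two-sided estimates are used for the ensemble converse in \cite{lizhang2}, but \eqref{eq:main} does not need them. The constants $C_1$ and $C_2$ have not been optimized, and for numerical comparisons at practical blocklengths we refer to \cite[Sec.~VI]{lizhang}.
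\end{remark}

\section{Conclusion}\label{sec:conclusion}

The third-order achievable rate expansion for ORBGRAND follows from the Berry-Esseen inequality for independent summands. Conditioning on the reliabilities removes the dependence created by the ranks, at the cost of one mean-square estimate, and one exponential tilt supplies the factor $n^{-1/2}$ behind the logarithmic term. It would be interesting to extend the argument to the companded ranks of \cite{li2025}, where the weights may be unbounded and Lemma~\ref{lem:L2} would need a substitute.

\section{Appendices}

\subsection{Proof of Lemma~\ref{lem:const}}\label{app:const}

By Assumption~\ref{as}, $\Psi(\Lambda)$ is uniform on $[0,1]$ and $0<p(\Lambda)<1/2$ almost surely. Hence $v>0$, and $\mu=\mathbb E[\Psi(\Lambda)p(\Lambda)]$ lies in $(0,1/4)$. By \eqref{eq:cond}, $v$ is the mean of the conditional variance of $\mathsf E\Psi(\Lambda)+a(\Lambda)$ given $\Lambda$, so $\sigma^2\ge v$.

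The derivative $K'(\theta)=\int_0^1t/(1+e^{-\theta t})\,\mathrm dt$ is continuous and strictly increasing. It tends to $0$ as $\theta\to-\infty$ and equals $1/4$ at $\theta=0$. So $K'(\theta)=\mu$ has exactly one solution, which is negative and maximizes the strictly concave function $\theta\mu-K(\theta)$.

\subsection{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

We may assume $\rho\le\tau/2$, since otherwise the bound exceeds $1$. The means of $\mathsf W$ and $\mathsf W'$ differ by at most $\rho$. By the triangle inequality in $L^2$, so do their standard deviations, and both of these are therefore at least $\tau/2$. By \eqref{eq:BE}, replacing each sum by the Gaussian with the same mean and variance costs at most $1/\tau+2/\tau$ in total.

Let $\phi$ be the standard Gaussian density and $y=(x-m)/u$. The partial derivatives of $Q((x-m)/u)$ with respect to $m$ and $u$ are $\phi(y)/u$ and $y\phi(y)/u$. Both $\phi(y)$ and $|y|\phi(y)$ are below $1/2$, so for $u\ge\tau/2$ these derivatives are at most $1/\tau$ in absolute value. The two Gaussians are thus within Kolmogorov distance $2\rho/\tau$, and the lemma follows.

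\subsection{Proof of Lemma~\ref{lem:window}}\label{app:window}

For $w\le x$ we have $e^{s(w-x)}=\int_{x-w}^\infty se^{-su}\,\mathrm du$. The density of $\mathcal N(m,\tau^2)$ is at most $1/\tau$, so Fubini's theorem gives
\[
\mathbb E\bigl[e^{s(\mathsf W-x)}\mathbf 1(\mathsf W\le x)\bigr]
=\int_0^\infty se^{-su}\Pr[x-u<\mathsf W\le x]\,\mathrm du
\le\int_0^\infty se^{-su}\Bigl(2\delta+\frac u\tau\Bigr)\mathrm du
=2\delta+\frac1{s\tau}.
\]

\subsection{Proof of Lemma~\ref{lem:L2}}\label{app:L2}

Let $i\ne j$. Averaging $\mathsf E_i\mathbf 1(\Lambda_j\le\Lambda_i)$ over the pair $(\Lambda_j,\mathsf E_j)$ gives $\mathsf E_i\Psi(\Lambda_i)$, while averaging it over $(\Lambda_i,\mathsf E_i)$ gives $a(\Lambda_j)$. In particular $\mathbb E[a(\Lambda)]=\mu$, and so $\mathbb E[\mathsf S_n]=n\mu$.

By the definition of the ranks,
\[
n(\mathsf T_n-\mathsf S_n)=\sum_{i,j=1}^n\mathsf H_{ij},
\qquad
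\mathsf H_{ij}\triangleq\mathsf E_i\mathbf 1(\Lambda_j\le\Lambda_i)-\mathsf E_i\Psi(\Lambda_i)-a(\Lambda_j)+\mu .
\]
We always have $|\mathsf H_{ij}|\le2$, and for $i\ne j$ the average of $\mathsf H_{ij}$ over either one of its two pairs is zero. Hence $\mathbb E[\mathsf H_{ij}\mathsf H_{kl}]=0$ whenever some index occurs exactly once in $(i,j,k,l)$. In every other quadruple the four positions split into two couples with equal entries, so there are at most $3n^2$ such quadruples. Each contributes at most $4$, and thus $n^2\,\mathbb E[(\mathsf T_n-\mathsf S_n)^2]\le12n^2$.

\begin{thebibliography}{99}

\bibitem{duffy2019}
K.~R. Duffy, J.~Li, and M.~M\'edard, ``Capacity-achieving guessing random additive noise decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~7, pp.~4023--4040, 2019.

\bibitem{duffy2022}
K.~R. Duffy, W.~An, and M.~M\'edard, ``Ordered reliability bits guessing random additive noise decoding,'' \emph{IEEE Trans. Signal Process.}, vol.~70, pp.~4528--4542, 2022.

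\bibitem{liu2023}
M.~Liu, Y.~Wei, Z.~Chen, and W.~Zhang, ``ORBGRAND is almost capacity-achieving,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~5, pp.~2830--2840, 2023.

\bibitem{li2024}
Z.~Li and W.~Zhang, ``ORBGRAND: Achievable rate for general bit channels and application in BICM,'' arXiv:2401.11901.

\bibitem{li2025}
Z.~Li and W.~Zhang, ``ORBGRAND is exactly capacity-achieving via rank companding,'' arXiv:2512.00347.

\bibitem{lizhang}
Z.~Li and W.~Zhang, ``A finite-blocklength analysis for ORBGRAND,'' arXiv:2603.07526.

\bibitem{wan2026}
L.~Wan and W.~Zhang, ``Performance analysis and optimal design of ORB-type GRAND algorithms,'' arXiv:2606.28030.

\bibitem{lizhang2}
Z.~Li and W.~Zhang, ``Finite-blocklength analysis of soft-information GRAND with abandonment,'' arXiv:2612.44571.

\bibitem{ppv}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

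\bibitem{martinez2011}
A.~Martinez and A.~Guill\'en~i~F\`abregas, ``Saddlepoint approximation of random-coding bounds,'' in \emph{Proc. Inf. Theory Appl. Workshop}, 2011.

\bibitem{callaert1978}
H.~Callaert and P.~Janssen, ``The Berry-Esseen theorem for $U$-statistics,'' \emph{Ann. Statist.}, vol.~6, no.~2, pp.~417--421, 1978.

\bibitem{polyanskiy}
Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.

\bibitem{scarlett2014}
J.~Scarlett, A.~Martinez, and A.~Guill\'en~i~F\`abregas, ``Mismatched decoding: Error exponents, second-order rates and saddlepoint approximations,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2647--2666, 2014.

\bibitem{tan2015}
V.~Y.~F. Tan and M.~Tomamichel, ``The third-order term in the normal approximation for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, pp.~2430--2438, 2015.

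\bibitem{elkayam2026}
N.~Elkayam and M.~Feder, ``A pairwise-error-probability framework for one-shot information theory,'' arXiv:2608.06577.

\bibitem{hoeffding1948}
W.~Hoeffding, ``A class of statistics with asymptotically normal distribution,'' \emph{Ann. Math. Statist.}, vol.~19, no.~3, pp.~293--325, 1948.

\bibitem{albers1976}
W.~Albers, P.~J. Bickel, and W.~R. van Zwet, ``Asymptotic expansions for the power of distribution free tests in the one-sample problem,'' \emph{Ann. Statist.}, vol.~4, no.~1, pp.~108--156, 1976.

\bibitem{seoh1990}
M.~Seoh, ``Berry-Esseen-type bounds for signed linear rank statistics with a broad range of scores,'' \emph{Ann. Statist.}, vol.~18, no.~3, pp.~1483--1490, 1990.

\bibitem{shevtsova2010}
I.~G. Shevtsova, ``An improvement of convergence rate estimates in the Lyapunov theorem,'' \emph{Dokl. Math.}, vol.~82, no.~3, pp.~862--864, 2010.

\end{thebibliography}
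\end{document}
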